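\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Running transfer-matrix constants in classical quasi-1D transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homogeneous sample with arbitrarily many channels is treated by the linear
Boltzmann equation with a symmetric collision kernel. For every real Laplace
frequency $s\ge0$, its exact reflection and transmission are those of a two-flux
transfer matrix whose two constants never increase with the sample length. The
same holds, in the matrix order, for any number of resolved fluxes. The known
length-independent formula is the equality case, which is characterized
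completely. Sharp upper and lower bounds on the transmission follow at all
lengths, together with a sharp bound on the variance of the dwell time.
\end{abstract}

\maketitle

Describing a disordered sample by two opposite fluxes is an old idea \cite{km}.
The description is known to be exact if the fluxes stay perfectly diffuse
\cite{kubelka}. Otherwise it has been treated as an approximation to the
transport equation: it has been compared with many-flux computations
\cite{mudgett}, derived and extended by double spherical harmonics
\cite{sandoval}, and identified as a Galerkin projection \cite{zeller}. To our
knowledge, no general law for its error at finite length has been proved, even as
to sign. Such a law is the subject of this paper.

Let particles with the equilibrium (diffuse) distribution fall on one face of a
sample of length $L$. Denote by $R$ and $T$ the Laplace transforms, with variable
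$s$, of the probabilities to be reflected or transmitted at time $t$. Modulated
illumination corresponds to $s=i\omega$. Real $s>0$ corresponds to absorption,
and these values determine the whole time dependence. Assuming that $2\times2$
transfer matrices multiply, Kogan \cite{kogan} obtained a universal length
dependence, $T=\cT$ and $R=\cR$, with
\begin{equation}
\label{two}
\frac1{\cT(a,b;L)}=\cosh CL+\frac{a+b}{2C}\sinh CL,\qquad
\frac{\cR(a,b;L)}{\cT(a,b;L)}=\frac{b-a}{2C}\sinh CL,\qquad C=\sqrt{ab}.
\end{equation}
In his notation $a=\alpha-\beta$ and $b=\alpha+\beta$. In that of Kubelka and
Munk, $a=K$ and $b=K+2S$.

We drop the assumption. It will turn out that for real $s\ge0$ Eq.~(\ref{two})
remains exact with running constants $a(L)$ and $b(L)$, and that \emph{both are
non-increasing functions of $L$}, however many channels there are and however
they are coupled.

Label the right-moving channels by $\xi$, discrete or continuous. They have a
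finite equilibrium measure $dm$ and bounded longitudinal velocities $v(\xi)>0$,
normalized by $\int v\,dm=1$. Each channel has a left-moving partner. The
distribution functions obey
\begin{equation}
\label{boltz}
\pm v\,\partial_xf_\pm=-(s+\gamma)f_\pm+W_{\rm f}f_\pm+W_{\rm b}f_\mp ,
\qquad \gamma=(W_{\rm f}+W_{\rm b})1 .
\end{equation}
We assume that the forward and backward kernels $W_{\rm f},W_{\rm b}$ are
non-negative and symmetric with respect to $dm$, that the collision rate $\gamma$
is bounded, and that the faces do not reflect. This covers, for example, a slab
with an arbitrary phase function. For bounded incoming data Eq.~(\ref{boltz}) has
a unique bounded solution. It is the sum over trajectories, and it is bounded by
the supremum of the data. Until stated otherwise, $s$ is real and non-negative.

The usual even and odd combinations $u=(f_++f_-)/2$ and $w=(f_+-f_-)/2$ satisfy
\begin{equation}
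\label{line}
u'=-Bw,\qquad w'=-Au,\qquad
A=v^{-1}(s+\Gamma_+),\qquad B=v^{-1}(s+\Gamma_-),
\end{equation}
where $\Gamma_\pm=\gamma-W_{\rm f}\mp W_{\rm b}$. The Schwarz inequality gives
$|\int g(W_{\rm f}\pm W_{\rm b})g\,dm|\le\int\gamma g^2dm$. Hence $A$ and $B$ are
symmetric and non-negative for the scalar product
$\ip{g}{k}=\int gk\,v\,dm$. In general they do not commute. Inequalities between
operators will always refer to their quadratic forms.

Let $\hat r$ and $\hat t$ be the reflection and transmission operators. An
experiment resolves only some space $V$ of bounded functions of $\xi$, of finite
dimension $N$. With $P$ the orthogonal projector on $V$, it measures the
$N\times N$ matrices
\begin{equation}
R=P\hat rP,\qquad T=P\hat tP .
\end{equation}
The two-flux case is $N=1$, with $V$ the constants. By a \emph{model} we mean
Eq.~(\ref{line}) on $V$, with symmetric matrices $a,b\ge0$ in place of $A,B$. Its
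coefficients are denoted by $\cR(a,b;L)$ and $\cT(a,b;L)$. For $N=1$ they are
given by Eq.~(\ref{two}).

Call the problem \emph{regular} if $s>0$ and $\inf v>0$, so that $A$, $B$ and
their inverses are bounded. Any problem becomes regular after the replacement
\begin{equation}
\label{reg}
v\to\max(v,\varepsilon),\qquad s\to s+\varepsilon ,
\end{equation}
and $R,T$ are recovered as $\varepsilon\to0$. Indeed, almost every injected
particle leaves the sample, because the stationary density produced by diffuse
injection is at most the equilibrium one. Before leaving, it visits finitely many
channels, so its trajectory is unchanged once $\varepsilon$ is small. The matrix
elements of $\hat r,\hat t$ between bounded functions therefore converge by
dominated convergence, and so does the scalar product on $V$. We work with a
regular problem and take the limit afterwards.

Put $h=L/2$. Under symmetric illumination of the two faces $w(h)=0$, and under
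antisymmetric illumination $u(h)=0$. Solving Eq.~(\ref{line}) gives $w(0)=Yu(0)$
in the first case and $u(0)=Zw(0)$ in the second, where
\begin{equation}
\label{YZ}
Y=A\,\frac{\tanh (h\sqrt{BA})}{\sqrt{BA}},\qquad
Z=B\,\frac{\tanh (h\sqrt{AB})}{\sqrt{AB}} .
\end{equation}
The incoming and outgoing distributions at $x=0$ are $u+w$ and $u-w$. Therefore
\begin{equation}
\label{cayley}
\hat t+\hat r=2(1+Y)^{-1}-1,\qquad \hat t-\hat r=2(1+Z)^{-1}-1 .
\end{equation}
With $\kappa=(B^{1/2}AB^{1/2})^{1/2}$, $G=B^{1/2}\kappa^{-1/2}$ and
$\theta=\tanh h\kappa$, we have the normal form
\begin{equation}
\label{normal}
A=G^{*-1}\kappa G^{-1},\quad B=G\kappa G^*,\qquad
Y=G^{*-1}\theta G^{-1},\quad Z=G\theta G^* .
\end{equation}
In particular $Y$, $Z$ and $Y^{-1}-Z$ are strictly positive.

For a strictly positive operator $X$, define its reduction $[X]$ to $V$ by
$(1+[X])^{-1}=P(1+X)^{-1}P$. Equation~(\ref{cayley}) becomes
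\begin{equation}
\label{yz}
T+R=2(1+y)^{-1}-1,\qquad T-R=2(1+z)^{-1}-1,\qquad y=[Y],\quad z=[Z].
\end{equation}
Writing $g_\perp=g-Pg$, we have for $\phi\in V$
\begin{equation}
\label{short}
\ip{\phi}{[X]\phi}=\min_{Pg=\phi}\big\{\ip{g}{Xg}+\|g_\perp\|^2\big\},
\qquad [X^{-1}]=[X]^{-1}.
\end{equation}
The first relation is the variational formula for the Schur complement, or
shorted operator \cite{anderson}, of $1+X$. It shows that $[X]>0$. The second
follows by projecting the identity $(1+X)^{-1}+(1+X^{-1})^{-1}=1$.

Zero frequency with $N=1$ is the simplest case. By Eq.~(\ref{normal}),
$\ip{g}{Zg}$ is concave in $L$ for every $g$. By Eq.~(\ref{short}), $z$ is a
minimum of concave functions, and so it is concave. This survives the limit
(\ref{reg}). At $s=0$ we have $R+T=1$, and Eq.~(\ref{yz}) gives $z=R/T$. Thus
$R/T$ is a non-negative concave function of $L$, which implies
\begin{equation}
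\label{ohm}
\frac RT(L_1+L_2)\le\frac RT(L_1)+\frac RT(L_2),\qquad
T=\frac1{1+b(L)L/2}\quad\text{with $b(L)$ non-increasing.}
\end{equation}
This replaces the additivity of $R/T$ in Ref.~\cite{kogan}.

At finite frequency concavity is not enough, since the hyperbolic tangent of a
model is itself concave. We need a formula that expresses a shorter sample
through a longer one and that behaves well under reduction. From here on $N$ is
arbitrary. For $0\le\theta<1$ and $0<\lambda<1$,
\begin{equation}
\label{scalar}
\artanh\theta=\int_0^1\frac{\theta\,d\tau}{1-\tau^2\theta^2},\qquad
\tanh(\lambda\artanh\theta)=\int_0^1
\frac{\theta\,\rho_\lambda(\tau)\,d\tau}{1-\tau^2\theta^2},
\end{equation}
where
\begin{equation}
\label{rho}
\rho_\lambda(\tau)=\frac2\pi\,
\frac{\sin\pi\lambda}{\cosh(2\lambda\artanh\tau)+\cos\pi\lambda}>0,
\qquad \int_0^1\frac{\rho_\lambda(\tau)\,d\tau}{1-\tau^2}=1 .
\end{equation}
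The first identity is elementary. For the second, consider
$F(\zeta)=\tanh[\lambda\artanh(1/\zeta)]$ off the cut $[-1,1]$. The imaginary
part of the argument of $\tanh$ has modulus at most $\lambda\pi/2<\pi/2$, so $F$
is holomorphic and bounded. It vanishes at infinity, and
$F(\tau\mp i0)=\tanh(\lambda\artanh\tau\pm i\pi\lambda/2)$ has imaginary part
$\pm\pi\rho_\lambda(\tau)/2$. Cauchy's formula gives
$F(\zeta)=\frac12\int_{-1}^1\rho_\lambda(\tau)(\zeta-\tau)^{-1}d\tau$, which is
the required identity at $\zeta=1/\theta$. The sum rule in Eq.~(\ref{rho}) is its
monotone limit $\theta\to1$.

Introduce, for $0\le\tau\le1$,
\begin{equation}
\label{X}
X_\tau(Y,Z)=Y(1-\tau^2ZY)^{-1}=(Y^{-1}-\tau^2Z)^{-1}.
\end{equation}
Since inversion reverses the order, $X_\tau$ is increasing in each argument on
strictly positive pairs with $Y^{-1}>Z$. In the normal form it equals
$G^{*-1}\theta(1-\tau^2\theta^2)^{-1}G^{-1}$. So Eq.~(\ref{scalar}) yields
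\begin{align}
hA&=\int_0^1X_\tau\big(Y(L),Z(L)\big)\,d\tau,\label{inv}\\
Y(\lambda L)&=\int_0^1X_\tau\big(Y(L),Z(L)\big)\,\rho_\lambda(\tau)\,d\tau .
\label{frac}
\end{align}
The formulas for $hB$ and $Z(\lambda L)$ are obtained by exchanging $Y$ and $Z$.
They all apply to models as well. With the first expression in Eq.~(\ref{X}) they
extend by continuity to singular $a,b$, because the spectrum of $ZY$ stays in
$[0,1)$. Equation~(\ref{inv}) thus shows that a model is determined by its
reflection and transmission at a single length.

The decisive step is to compare $X_\tau(Y,Z)$ with $X_\tau(y,z)$. Take
$\phi\in V$, and let $k$ be the minimizer in Eq.~(\ref{short}) for $X=Y^{-1}$.
Then $Pk=\phi$ and
\[
\ip{k}{Y^{-1}k}+\|k_\perp\|^2=\ip{\phi}{y^{-1}\phi},\qquad
\ip{k}{Zk}+\|k_\perp\|^2\ge\ip{\phi}{z\phi}.
\]
Subtracting $\tau^2$ times the second relation from the first, we find
\begin{equation}
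\label{step}
\ip{k}{(Y^{-1}-\tau^2Z)k}+(1-\tau^2)\|k_\perp\|^2
\le\ip{\phi}{(y^{-1}-\tau^2z)\phi}.
\end{equation}

At $\tau=1$ this gives $y^{-1}>z$. Apply to the pair $(y,z)$ the factorization
used above for $(A,B)$, so that $y=G_1^{*-1}\theta_1G_1^{-1}$ and
$z=G_1\theta_1G_1^*$. The inequality $y^{-1}>z$ means that $\theta_1<1$, and we
can define
\[
a(L)=h^{-1}G_1^{*-1}(\artanh\theta_1)G_1^{-1},\qquad
b(L)=h^{-1}G_1(\artanh\theta_1)G_1^* .
\]
By Eq.~(\ref{normal}), this model reproduces $R(L)$ and $T(L)$ exactly. We call
it the model fitted at $L$.

For $\tau<1$ and any $g$, completing squares gives
\[
\ip{g}{X_\tau(Y,Z)g}\ge2\ip{g}{k}-\ip{k}{(Y^{-1}-\tau^2Z)k},\qquad
\frac{\|g_\perp\|^2}{1-\tau^2}\ge-2\ip{g_\perp}{k_\perp}-(1-\tau^2)\|k_\perp\|^2 .
\]
By Eq.~(\ref{step}), the sum of the right-hand sides is at least
$2\ip{Pg}{\phi}-\ip{\phi}{(y^{-1}-\tau^2z)\phi}$. Maximizing over $\phi$, we get
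\begin{equation}
\label{key}
\ip{g}{X_\tau(Y,Z)g}+\frac{\|g_\perp\|^2}{1-\tau^2}\ge\ip{Pg}{X_\tau(y,z)Pg}.
\end{equation}
Now integrate with the weight $\rho_\lambda$. By the sum rule (\ref{rho}), the
coefficient of $\|g_\perp\|^2$ becomes exactly one. Let $\tilde y,\tilde z$ be
the matrices (\ref{YZ}) of the model fitted at $L$, evaluated at the length
$\lambda L$. Using Eq.~(\ref{frac}) on both sides, we obtain
\[
\ip{g}{Y(\lambda L)g}+\|g_\perp\|^2\ge\ip{Pg}{\tilde yPg}.
\]
Minimize at fixed $Pg$ by Eq.~(\ref{short}), and repeat the argument with $Y$ and
$Z$ exchanged. The result is
\begin{equation}
\label{comp}
y(\lambda L)\ge\tilde y,\qquad z(\lambda L)\ge\tilde z .
\end{equation}
Finally, Eq.~(\ref{inv}) at the length $\lambda L$ and the monotonicity of
$X_\tau$ give
\[
\lambda h\,a(\lambda L)=\int_0^1X_\tau\big(y(\lambda L),z(\lambda L)\big)d\tau
\ \ge\ \int_0^1X_\tau(\tilde y,\tilde z)\,d\tau=\lambda h\,a(L),
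\]
and likewise $b(\lambda L)\ge b(L)$.

It remains to remove the regularization. In a regular problem $y=hPAP+O(h^2)$ and
$z=hPBP+O(h^2)$. Hence $a(L)$ and $b(L)$ are bounded above by their limits at
$L\to0$, the thin-layer matrices $a_0=PAP$ and $b_0=PBP$. Their elements
$\int\chi(s+\Gamma_\pm)\phi\,dm$, with $\chi,\phi\in V$, contain no factor $1/v$
and stay bounded as $\varepsilon\to0$. The fitted matrices therefore have limit
points. Every limit point is a model that reproduces the limiting $R(L)$ and
$T(L)$, so it is unique. The fitted matrices thus converge, and the inequalities
pass to the limit.

We have proved the following for every medium (\ref{boltz}), every $V$ and every
$s\ge0$. There are unique symmetric matrices $a(L),b(L)\ge0$ such that
\begin{equation}
\label{exact}
T(L)=\cT\big(a(L),b(L);L\big),\qquad R(L)=\cR\big(a(L),b(L);L\big),
\end{equation}
and for all $0<L_1<L_2$
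\begin{equation}
\label{main}
\boxed{\;a(L_2)\le a(L_1)\le a_0,\qquad b(L_2)\le b(L_1)\le b_0 .\;}
\end{equation}
Moreover, by Eqs.~(\ref{yz}) and (\ref{comp}),
\begin{equation}
\label{main2}
T(L_1)\pm R(L_1)\le(\cT\pm\cR)\big(a(L_2),b(L_2);L_1\big).
\end{equation}
Equations~(\ref{exact})--(\ref{main2}) are our main result. One special case is
classical. Without backscattering, $A=B$ and $a(L)=-L^{-1}\ln(Pe^{-AL}P)$. Then
Eq.~(\ref{main}) follows from Hansen's inequality
$PX^\lambda P\le(PXP)^\lambda$ \cite{hansen} and the operator monotonicity of the
logarithm. The use of integral representations such as (\ref{scalar}) also comes
from the theory of operator monotone functions \cite{bhatia}. Here it is carried
over to two non-commuting operators, with all multiple reflections included.

Next we determine when the constants do not run. First note that
$a(L)\to a_0$ and $b(L)\to b_0$ as $L\to0$ even if the problem is not regular.
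For symmetric illumination by $\phi\in V$, and $\chi\in V$, Eq.~(\ref{line})
gives
\begin{equation}
\label{balance}
\ip{\chi}{(1-T-R)\phi}=2\ip{\chi}{w(0)}
=2\int_0^h\!dx\int u\,(s+\Gamma_+)\chi\,dm .
\end{equation}
By Eq.~(\ref{boltz}), $|u-\phi|\le{\rm const}\cdot\min(1,L/v)$, so
$(1-T-R)/L\to a_0$ by dominated convergence. On the other hand,
$1-T-R=La(L)+O(L^2)$ by Eqs.~(\ref{exact}) and (\ref{main}). Antisymmetric
illumination gives the statement for $b$.

Suppose that the pair $(a,b)$ takes the same value at two different lengths. By
Eq.~(\ref{main}) it is constant between them. For $\Real L>0$ the operators $Y,Z$
in Eq.~(\ref{normal}) have non-negative real parts, so $T\pm R$ are holomorphic
contractions in this half-plane. By Vitali's theorem this persists in the limit
(\ref{reg}). Hence one model reproduces $R$ and $T$ at all lengths. It must be
$(a_0,b_0)$, and in particular $y=ha_0+O(h^3)$.

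Now $Y\le hA$ by Eq.~(\ref{normal}). For every bounded $g$, Eq.~(\ref{short})
then gives
\[
\ip{Pg}{yPg}\le h\ip{g}{Ag}+\|g_\perp\|^2 ,
\]
and this also persists in the limit. Take $g=\phi-h\chi$, with $\phi\in V$ and
bounded $\chi\perp V$. The terms of order $h^2$ give
$2\ip{\chi}{A\phi}\le\|\chi\|^2$. Since $\chi$ can be multiplied by any real
number, $\ip{\chi}{A\phi}=0$, that is, $A\phi\in V$. The same holds for $B$.
Conversely, if $V$ is invariant under $A$ and $B$, the solutions of the model
$(a_0,b_0)$ solve the full problem. \emph{So the fitted constants coincide at two
lengths if and only if $V$ is invariant under $A$ and $B$, and then they coincide
at all lengths.}

From now on let $V$ be the constants. Then $A1=s/v$ and
$B1=(s+2\gamma_{\rm b})/v$, where $\gamma_{\rm b}=W_{\rm b}1$ is the
backscattering rate. At $s=0$, Eq.~(\ref{two}) with fixed constants is therefore
exact if and only if $\gamma_{\rm b}/v$ is the same in all channels. At $s>0$ it
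is exact if and only if both $v$ and $\gamma_{\rm b}$ are the same in all
channels.

The latter condition is also necessary and sufficient for exactness on an
interval of real $\omega$. Sufficiency follows from invariance, as before. For
necessity, note that the multiplication law for transfer matrices is a set of
polynomial identities in $R$ and $T$. These functions are holomorphic for
$\Real s>0$ and continuous up to the imaginary axis. Identities valid on an
interval of that axis thus hold for all $s>0$.

In every other medium the error has a definite sign. The function $1/\cT$ in
Eq.~(\ref{two}) is a power series in $a,b$ with non-negative coefficients, and it
contains the term $(a+b)L/2$. So $\cT$ decreases strictly in each constant, and
for any fitting length $L_0$
\begin{equation}
\label{cross}
T(L)<\cT\big(a(L_0),b(L_0);L\big)\quad(0<L<L_0),\qquad
T(L)>\cT\big(a(L_0),b(L_0);L\big)\quad(L>L_0).
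\end{equation}
The two-flux curve crosses the true one exactly once. One measurement of $R$ and
$T$ thus bounds the transmission of every other sample of the same material.

The extreme choices of $L_0$ give bounds valid at all lengths. For $L_0\to0$,
\begin{equation}
\label{lower}
T(L)\ge\cT(a_0,b_0;L),\qquad a_0=s\int dm,\qquad
b_0=\int(s+2\gamma_{\rm b})\,dm .
\end{equation}
These are the constants prescribed in Ref.~\cite{kogan}. Kogan's formula is thus
the minimum of $T$ over all media with the same thin-layer response.

For $L_0\to\infty$, take $s>0$. Since $T\le\exp(-sL/\sup v)$, the lower bound in
Eq.~(\ref{cross}) forces $\sqrt{a(L_0)b(L_0)}\ge s/\sup v$. The monotone limits
$a_\infty,b_\infty$ are therefore positive. By Eq.~(\ref{exact}) they are fixed
by the true attenuation exponent and the true half-space reflection:
\[
C_\infty=-\lim_{L\to\infty}\frac{\ln T}L=\sqrt{a_\infty b_\infty},\qquad
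R_\infty=\frac{\sqrt{b_\infty}-\sqrt{a_\infty}}{\sqrt{b_\infty}+\sqrt{a_\infty}} .
\]
With $E=e^{-C_\infty L}$, Eq.~(\ref{main2}) becomes
\begin{equation}
\label{upper}
T(L)+\left|R(L)-\frac{R_\infty(1-E^2)}{1-R_\infty^2E^2}\right|
\le\frac{(1-R_\infty^2)E}{1-R_\infty^2E^2}.
\end{equation}
The two fractions are familiar approximations for thick layers
\cite{kubelka,zege}. We see that the approximate transmission is an upper bound
at every length, and that its error dominates the error in reflection. The bounds
(\ref{cross})--(\ref{upper}) turn into equalities for a medium with one channel
in each direction, so they cannot be improved in terms of the same data.

There is also a direct consequence in the time domain, because $R+T$ is the
Laplace transform of the distribution of the dwell time. Put $\chi=\phi=1$ in
Eq.~(\ref{balance}) and let $s\to0$, so that $u\to1$. This gives the known
invariance of the mean, $\bar t=L\int dm$ \cite{blanco}. If the variance is
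finite, Eq.~(\ref{yz}) gives $y=s\bar t/2-s^2\,{\rm Var}(t)/4+o(s^2)$, while
Eq.~(\ref{inv}) gives $ha=y+y^2z/3+O(y^3)$. Hence
\[
a(L)=a_0-\frac{s^2}{2L}
\left[{\rm Var}(t)-\frac{\bar t^{\,2}}3\,\frac{R}{T}\Big|_{s=0}\right]+o(s^2).
\]
By Eq.~(\ref{main}), the bracket divided by $L$ is non-negative and
non-decreasing in $L$. In particular,
\begin{equation}
\label{var}
\frac{{\rm Var}(t)}{\bar t^{\,2}}\ge\frac13\,\frac RT\Big|_{s=0},
\end{equation}
with equality at every length for a medium with one channel in each direction.
The mean dwell time does not depend on the disorder, but its relative variance is
at least one third of the static resistance $R/T$.

As an illustration, take the crossover to diffusion for particles of unit speed
in three dimensions, with an arbitrary phase function. Here $v=\mu\in(0,1]$ and
$dm=2d\mu$. The Legendre polynomial $P_l(\mu)$ is an eigenfunction of $\Gamma_+$
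for even $l$ and of $\Gamma_-$ for odd $l$. Call its eigenvalue $\sigma_l$, so
that $\sigma_0=0$ and $\sigma_1=1/\ell^*$ is the inverse transport mean free
path. We assume $\sigma_2>0$, which only excludes scattering strictly along the
line of motion. The constants of the $P_1$ (telegrapher) approximation are
\[
a_{\rm d}=2s,\qquad b_{\rm d}=\tfrac32(s+\sigma_1).
\]
Its error can be bounded explicitly for all complex $s$ with $\Real s\ge0$. We
combine reciprocity with an energy estimate of the kind standard for diffusion
limits \cite{egger}. In this calculation $\ip{\cdot}{\cdot}$ is bilinear and a
bar denotes complex conjugation.

Let $U'=-b_{\rm d}J$ and $J'=-a_{\rm d}U$ on $[0,h]$, with $U(0)+J(0)=1$. Impose
$J(h)=0$ for symmetric illumination and $U(h)=0$ for antisymmetric illumination.
Let $u,w$ be the corresponding exact solution. Put $\psi=3\mu/2$ and
$q=2sP_2/\mu$. Then
\[
B\psi=b_{\rm d},\qquad A1=a_{\rm d}\psi-q,\qquad
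\ip{1}{\psi}=1,\qquad\ip{1}{q}=0,\qquad\|\psi-1\|^2=\tfrac18 .
\]
The errors $\delta u=u-U$ and $\delta w=w-J\psi$ obey
\[
\delta u'=-B\,\delta w,\qquad\delta w'=-A\,\delta u+Uq,\qquad
\delta u(0)+\delta w(0)=-J(0)(\psi-1).
\]
Define $\Lambda(g)=-J(0)\ip{g(0)}{\psi-1}+\int_0^hU\ip{g}{q}\,dx$. The quantity
$J\ip{u}{\psi}-U\ip{1}{w}$ vanishes at $x=h$ and has the derivative
$-U\ip{\delta u}{q}$. Integrating it gives
$\ip{1}{\delta u(0)}=\Lambda(\delta u)$. Integrating the derivative of
$\Real\ip{\overline{\delta u}}{\delta w}$ and dropping the non-negative term with
$B$ gives
\[
n^2\equiv\|\delta u(0)\|^2+\int_0^h\Real\ip{\overline{\delta u}}{A\,\delta u}\,dx
\le|\Lambda(\overline{\delta u})| .
\]
Since $\int P_2^2\,dm=2/5$, we have
$|\ip{g}{q}|^2\le(8|s|^2/5\sigma_2)\Real\ip{\bar g}{Ag}$. By the Schwarz
inequality, both $|\Lambda(\delta u)|$ and $|\Lambda(\overline{\delta u})|$ are
at most $n\sqrt{\mathcal E}$, where
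$\mathcal E=|J(0)|^2/8+(8|s|^2/5\sigma_2)\int_0^h|U|^2dx$. Thus
$n\le\sqrt{\mathcal E}$ and $|\ip{1}{\delta u(0)}|\le\mathcal E$. The outgoing
flux is $2\ip{1}{u(0)}-1$, so
\begin{equation}
\label{error}
\big|(R\pm T)-(\cR\pm\cT)(a_{\rm d},b_{\rm d};L)\big|
\le\frac{|J(0)|^2}4+\frac{16|s|^2}{5\sigma_2}\int_0^h|U|^2dx ,
\end{equation}
with the symmetric $U,J$ for the upper sign and the antisymmetric ones for the
lower sign.

In the static case this reads $|T-T_{\rm d}|\le T_{\rm d}^2/8$, where
$T_{\rm d}=(1+3L/4\ell^*)^{-1}$. Hence $b_\infty=3/(2\ell^*)$. For isotropic
scattering with mean free path $\ell$ we have $b_0=2/\ell$, and
$\gamma_{\rm b}/v$ is not constant. The numerical coefficient $k$ in
$T=(1+kL/\ell)^{-1}$, a constant in Ref.~\cite{kogan}, therefore decreases
strictly from $1$ to $3/4$ as the sample grows. These are the values given by the
hemispherical projection \cite{zeller} and by diffusion theory. The isotropic
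crossover was computed in Ref.~\cite{dejong}. By Eq.~(\ref{ohm}), the crossover
is monotone for every phase function.

At real frequency, $s=i\omega$, no counterpart of Eq.~(\ref{exact}) can hold for
all media. For two ballistic channels that carry equal fluxes with different
velocities, $T=(e^{-i\omega L/v_1}+e^{-i\omega L/v_2})/2$ vanishes at certain
lengths, and there the $2\times2$ transfer matrix does not exist. For the
three-dimensional medium, however, Eq.~(\ref{error}) holds at every $\omega$ and
$L$. Let $D=\ell^*/3$, and let $L/\ell^*\to\infty$ with $\omega L^2/D$ and the
phase function fixed. Then $C^2=a_{\rm d}b_{\rm d}=(i\omega/D)(1+i\omega\ell^*)$,
$U=O(1)$ and $J(0)=O(\ell^*/L)$. Equation~(\ref{two}) with the constants
$a_{\rm d},b_{\rm d}$ thus gives both coefficients with an error
$O[(\ell^*/L)^2]$, while $T$ itself is of order $\ell^*/L$. The thin-layer
constants would give $D=\ell/4$ instead of $\ell/3$ for isotropic scattering. The
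difference is the running of $b$ from $b_0$ to $b_\infty$.

\end{document}
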